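\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,hmargin=25mm,vmargin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}^d}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\title{A direct proof of the existence of fshape atlases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An fshape atlas consists of a template shape carrying a signal, together with deformations and residual signals that match it to a population of observations. Charlier, Charon and Trouv\'e proved that optimal atlases exist, and that their signals are bounded and regular, when the $L^2$ penalties on the signals are strong enough. Their proof relaxes the problem to a space of measures, because the varifold data term is not weakly lower semicontinuous. We give a short proof without relaxation. Replacing the squared varifold norm by its tangent leaves an integral with a strongly convex integrand, and this yields existence, boundedness and regularity in both the tangential and the metamorphosis model. Two examples show that the smoothness we ask of the vector fields, which is implicit in the original statement, cannot be omitted.
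\end{abstract}

\tableofcontents

\section{Introduction}

Anatomical surfaces often come with a measurement at each point, such as the thickness of a membrane. Charlier, Charon and Trouv\'e \cite{CCT} model such data as \emph{functional shapes}, or fshapes: pairs $(X,f)$ made of a rectifiable set and a square integrable signal on it. They average a population of fshapes by minimizing a sum of deformation energies, $L^2$ penalties on the signals, and kernel distances which extend the varifold distances of \cite{CT}. Their main result \cite[Theorem 6]{CCT} states that, for strong enough penalties, this problem has a solution and the optimal signals are bounded and regular. The purpose of this article is to give a simpler proof of it.

The difficulty is that the energy controls the signals only in $L^2$, while the data term depends on them nonlinearly and is not weakly lower semicontinuous. In \cite[Appendices B--D]{CCT}, signals are therefore replaced by measures with a prescribed geometric marginal. A truncation homotopy confines these measures to a compact set, Prokhorov's theorem provides an optimal one, and a first variation among measures shows that it is carried by a graph. The argument is given for a fixed support and then adapted to a moving template, to full atlases and to metamorphoses. Later work turned to stronger penalties, namely Sobolev norms \cite{CCT2} and the $BV$ norm \cite{NCT}. For the $L^2$ penalty, \cite{NCT} quotes the result of \cite{CCT}, and we know of no other proof.

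We observe that the \emph{sum} of the penalties and the data term is weakly lower semicontinuous on the set that matters. A squared Hilbert norm lies above its tangents. A tangent to the data term is the integral of a fixed test function, and adding the penalties makes the integrand strongly convex in the signals. A weak limit of a minimizing sequence, in all variables at once, is then a minimizer. The same integrand gives boundedness and regularity, because at each point the optimal signal is its only critical point. This is Proposition~\ref{prop:main}. Changes of variables deduce from it the theorem of \cite{CCT} (Theorem~\ref{thm:tan}) and its metamorphosis counterpart \cite[Theorem 7]{CCT} (Theorem~\ref{thm:met}).

The ingredients have precedents. The bound on second derivatives in the signal, and the use of the implicit function theorem for regularity, come from \cite[Appendix B]{CCT}, where they serve to identify the optimal measure. Semiconvexity of squared kernel distances under displacement of mass appears in Arbel, Korba, Salim and Gretton \cite[Proposition 5]{AKSG}. That a quadratic penalty can compensate for the curvature of a least squares problem is familiar in inverse problems, see for instance \cite{CK}. Deriving semicontinuity from the tangent inequality of a convex integrand is Tonelli's classical argument \cite{Dac}. Our contribution is to notice that, put together, they make the relaxation unnecessary.

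Section~\ref{sec:setting} sets up the problem and Section~\ref{sec:existence} contains the proof. Appendix~\ref{app:flow} proves a standard lemma on flows. Appendix~\ref{app:examples}, which the proof does not use, discusses the hypotheses. A reader who knows \cite{CCT} can go to Section~\ref{sec:existence} after a look at the notation.

\section{The atlas estimation problem}\label{sec:setting}

\subsection{Deformations of rectifiable sets}

Let $E=\R^n$, let $G_d(E)$ be the Grassmannian of its $d$-dimensional subspaces, and put $Z\doteq E\times G_d(E)$. For a $C^1$ diffeomorphism $\phi$ of $E$ and $z=(x,T)\in Z$, we write $\phi.z\doteq(\phi(x),d_x\phi(T))$, and $j(\phi,z)$ denotes the Jacobian of the restriction of $d_x\phi$ to $T$. Thus $j(\psi\circ\phi,z)=j(\psi,\phi.z)\,j(\phi,z)$.

A \emph{shape} is a bounded, $\Haus$-measurable, $d$-rectifiable set $X\subset E$ with $\Haus(X)<\infty$. Integrals over shapes are taken with respect to $\Haus$. At almost every $x\in X$ the tangent space exists, and we write $\hat x\doteq(x,T_xX)$. The area formula \cite[3.2.19--20]{Fed} states that, for $g$ measurable and either nonnegative or bounded,
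\begin{equation}\label{eq:area}
\int_{\phi(X)}g(\hat y)=\int_X g(\phi.\hat x)\,j(\phi,\hat x).
\end{equation}

We denote by $C_0^m$ the $C^m$ maps which vanish at infinity with their derivatives up to order $m$, and by $\hookrightarrow$ a continuous embedding. Throughout, $V$ and $V_0$ are Hilbert spaces of vector fields with $V,V_0\hookrightarrow C_0^2(E,E)$. For $v\in L^2([0,1],V)$, with norm $\|v\|$, let $\phi_t^v$ be the flow: $\partial_t\phi^v_t=v_t\circ\phi^v_t$ and $\phi_0^v=\mathrm{Id}$. If $V\hookrightarrow C_0^p$, each $\phi_t^v$ is a $C^p$ diffeomorphism whose derivatives of orders $1$ to $p$ are bounded uniformly in $t$ \cite[Chapter 8]{You}. The same notation and facts apply to $V_0$. We also need the following classical lemma, proved in Appendix~\ref{app:flow}.

\begin{lemma}\label{lem:flow}
There is a constant $c$ such that $e^{-c\|v\|}\le j(\phi_t^v,z)\le e^{c\|v\|}$ for all $v,t,z$. If $v_k\rightharpoonup v$ weakly in $L^2([0,1],V)$ and $z_k\to z$, then $\phi_t^{v_k}.z_k\to\phi_t^v.z$ and $j(\phi_t^{v_k},z_k)\to j(\phi_t^v,z)$ for every $t$.
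\end{lemma}

\subsection{Dissimilarity between fshapes}

An \emph{fshape} is a pair $(X,f)$, where $X$ is a shape and $f\in L^2(X)$. Let $W\hookrightarrow C_0^2(Z\times\R)$ be a Hilbert space of functions $\omega(z,s)$, and choose $c_W$ so that
\begin{equation}\label{eq:cW}
|\omega|_\infty,\ |\partial_s\omega|_\infty,\ |\partial_s^2\omega|_\infty\le c_W\|\omega\|_W\qquad(\omega\in W).
\end{equation}
An fshape defines an element of $W'$ by $\mu_{(X,f)}(\omega)\doteq\int_X\omega(\hat x,f(x))$, and two fshapes are compared through the $W'$ norm of the difference.

\subsection{Variational problems (tangential and metamorphosis settings)}

We are given observed fshapes $(X^i,f^i)$, $1\le i\le N$, and a shape $X_0$ called the hypertemplate. The template $X$ ranges over $\cX\doteq\{\phi_1^{v^0}(X_0): v^0\in L^2([0,1],V_0)\}$, and we set
\[
d_\cX(X_0,X)\doteq\inf\{\|v^0\|:\phi_1^{v^0}(X_0)=X\}.
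\]
The other unknowns are a signal $f\in L^2(X)$, residuals $\zeta^i\in L^2(X)$ and fields $v^i\in L^2([0,1],V)$. We abbreviate $\phi^i\doteq\phi_1^{v^i}$ for $0\le i\le N$. The mismatch with the $i$-th observation is
\[
D_i\doteq\big\|\mu_{(\phi^i(X),\,(f+\zeta^i)\circ(\phi^i)^{-1})}-\mu_{(X^i,f^i)}\big\|_{W'}^2 .
\]
In the \emph{tangential setting} one minimizes
\begin{equation}\label{eq:J}
J\doteq\frac{\gamma_{V_0}}2\,d_\cX(X_0,X)^2+\frac{\gamma_f}2\int_Xf^2+\frac12\sum_{i=1}^N\Big(\gamma_V\|v^i\|^2+\gamma_\zeta\int_X(\zeta^i)^2+\gamma_WD_i\Big).
\end{equation}

In the \emph{metamorphosis setting}, the hypertemplate carries a signal $f_0\in L^2(X_0)$. The unknowns are $v^0$, the $v^i$, and signal velocities $h^0\in L^2([0,1],L^2(X_0))$ and $h^i\in L^2([0,1],L^2(X))$. One puts $X=\phi^0(X_0)$, $f=(f_0+\int_0^1h^0_t\,dt)\circ(\phi^0)^{-1}$ and $\zeta^i=\int_0^1h^i_t\,dt$, and minimizes
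\begin{equation}\label{eq:Jmet}
\begin{split}
J^{met}\doteq{}&\frac{\gamma_{V_0}}2\|v^0\|^2+\frac{\gamma_f}2\int_0^1\!\!\int_{X_0}(h_t^0)^2\,j(\phi_t^{v^0},\hat x)\,dt\\
&+\frac12\sum_{i=1}^N\Big(\gamma_V\|v^i\|^2+\gamma_\zeta\int_0^1\!\!\int_X(h_t^i)^2\,j(\phi_t^{v^i},\hat x)\,dt+\gamma_WD_i\Big).
\end{split}
\end{equation}
All the weights are nonnegative, and $\gamma_{V_0},\gamma_V>0$.

\section{Existence of atlases}\label{sec:existence}

If $\gamma_W=0$ and $\gamma_f,\gamma_\zeta>0$, both problems are trivial. Dividing by $\gamma_W$, we may therefore assume in the proofs that $\gamma_W=1$.

\subsection{A functional on the hypertemplate}

We pull all signals back to $X_0$, so that the unknowns lie in fixed Hilbert spaces:
\[
v=(v^0,\dots,v^N)\in\cV\doteq L^2([0,1],V_0)\times L^2([0,1],V)^N,\qquad
u=(u_0,\dots,u_N)\in H\doteq L^2(X_0,\R^{N+1}).
\]
Put $\|v\|_\cV^2\doteq\gamma_{V_0}\|v^0\|^2+\gamma_V\sum_{i\ge1}\|v^i\|^2$, $\gamma_0\doteq\gamma_f$, and $\gamma_i\doteq\gamma_\zeta$ for $i\ge1$. Both problems will be reduced to minimizing
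\begin{equation}\label{eq:F}
F(v,u)\doteq\frac12\|v\|_\cV^2+\frac12\sum_{i=0}^N\gamma_i\int_{X_0}a_i^v\,u_i^2+\frac12\sum_{i=1}^N\|r_i(v,u)\|_W^2 .
\end{equation}
Here $r_i(v,u)\in W$ represents the $i$-th matching error:
\begin{equation}\label{eq:r}
\langle r_i(v,u),\omega\rangle_W=\int_{X_0}b_i^v\;\omega(z_i^v,f_0+u_0+u_i)-\mu_{(X^i,f^i)}(\omega)\qquad(\omega\in W),
\end{equation}
where $z_i^v(x)\doteq\phi^i.(\phi^0.\hat x)$ and $b_i^v(x)\doteq j(\phi^i,\phi^0.\hat x)\,j(\phi^0,\hat x)$. In the tangential setting,
\begin{equation}\label{eq:atan}
f_0=0\qquad\text{and}\qquad a_i^v(x)=j(\phi^0,\hat x)\quad(0\le i\le N).
\end{equation}
The weights $a_i^v$ for metamorphoses are given in Section~\ref{sec:met}.

The ball $B\doteq\{v\in\cV:\frac12\|v\|_\cV^2\le F(0,0)+1\}$ does not depend on $\gamma_f,\gamma_\zeta$. We use only three properties of the coefficients.
\begin{itemize}
\item[(P1)] There is $\Lambda$, independent of $\gamma_f,\gamma_\zeta$, such that $\Lambda^{-1}\le a_i^v,b_i^v\le\Lambda$ for all $v\in B$.
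\item[(P2)] If $v_k\rightharpoonup v$, then $(a_i^{v_k},b_i^{v_k},z_i^{v_k})\to(a_i^v,b_i^v,z_i^v)$ almost everywhere on $X_0$.
\item[(P3)] If $X_0$ is a $C^p$ submanifold and $V,V_0\hookrightarrow C_0^p$, then $a_i^v,b_i^v,z_i^v$ are $C^{p-1}$ on $X_0$.
\end{itemize}
For \eqref{eq:atan}, Lemma~\ref{lem:flow} gives (P1) and (P2). Property (P3) holds because $\hat x$, $\phi.z$ and $j(\phi,z)$ involve only first derivatives of $X_0$ and $\phi$. By \eqref{eq:cW}, \eqref{eq:r} and (P1),
\begin{equation}\label{eq:M}
\|r_i(v,u)\|_W\le M\doteq c_W\big(\Lambda\Haus(X_0)+\max_l\Haus(X^l)\big)\qquad\text{for all }(v,u)\in B\times H .
\end{equation}

\subsection{Existence and regularity on a fixed support}

\begin{prop}\label{prop:main}
Assume {\rm(P1)--(P3)}, and suppose that
\begin{equation}\label{eq:threshold}
\gamma_f>2Nc_WM\Lambda^2,\qquad\gamma_\zeta>2c_WM\Lambda^2 .
\end{equation}
Then:
\begin{itemize}
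\item[\rm(i)] $F$ has a minimizer on $\cV\times H$;
\item[\rm(ii)] if $\bar v\in B$ and $\bar u$ minimizes $F(\bar v,\cdot)$, then $\bar u$ is essentially bounded;
\item[\rm(iii)] if moreover $X_0$ is a $C^p$ submanifold, $f_0\in C^{p-1}(X_0)$ and $V,V_0,W\hookrightarrow C_0^p$, then $\bar u$ agrees almost everywhere with a $C^{p-1}$ map.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Linearization.} Fix any $(\bar v,\bar u)\in B\times H$ and let $\omega_i\doteq r_i(\bar v,\bar u)$. For $v\in B$, $x\in X_0$ and $y\in\R^{N+1}$, define
\[
L^v(x,y)\doteq\frac12\sum_{i=0}^N\gamma_i\,a_i^v(x)\,y_i^2+\sum_{i=1}^Nb_i^v(x)\;\omega_i\big(z_i^v(x),f_0(x)+y_0+y_i\big).
\]
Inserting $\frac12\|r_i\|^2=\langle r_i,\omega_i\rangle-\frac12\|\omega_i\|^2+\frac12\|r_i-\omega_i\|^2$ into \eqref{eq:F} gives
\begin{equation}\label{eq:key}
F(v,u)=\frac12\|v\|_\cV^2+\int_{X_0}L^v(x,u(x))-K+\frac12\sum_{i=1}^N\|r_i(v,u)-\omega_i\|_W^2,
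\end{equation}
where $K\doteq\sum_i\big(\mu_{(X^i,f^i)}(\omega_i)+\frac12\|\omega_i\|_W^2\big)$ is a constant. The last sum in \eqref{eq:key} is nonnegative and vanishes at $(\bar v,\bar u)$.

Let $\nabla$ denote differentiation in $y$. By \eqref{eq:cW} and \eqref{eq:M}, the functions $\omega_i$, $\partial_s\omega_i$ and $\partial_s^2\omega_i$ are bounded by $c_WM$. Hence $|L^v|\le C(1+|y|^2)$ and $|\nabla L^v|\le C(1+|y|)$ uniformly in $v\in B$, and
\[
\nabla^2L^v(x,y)[\eta,\eta]\ \ge\ \Lambda^{-1}\sum_{i=0}^N\gamma_i\eta_i^2-2c_WM\Lambda\sum_{i=1}^N(\eta_0^2+\eta_i^2).
\]
By \eqref{eq:threshold}, the right side is positive definite. Thus $L^v(x,\cdot)$ is strongly convex.

\medskip\noindent
\textbf{Existence.} Take a minimizing sequence $(v_k,u_k)$ with $F(v_k,u_k)\le F(0,0)+1$. Then $v_k\in B$, and $(u_k)$ is bounded in $H$ by (P1). Pass to a subsequence converging weakly to some $(\bar v,\bar u)\in B\times H$, and linearize at this point. Dropping the last sum in \eqref{eq:key} and using convexity, we get
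\[
F(v_k,u_k)\ \ge\ \frac12\|v_k\|_\cV^2+\int_{X_0}L^{v_k}(x,\bar u)-K+\int_{X_0}\nabla L^{v_k}(x,\bar u)\cdot(u_k-\bar u).
\]
By (P2) and dominated convergence, $L^{v_k}(\cdot,\bar u)\to L^{\bar v}(\cdot,\bar u)$ in $L^1$ and $\nabla L^{v_k}(\cdot,\bar u)\to\nabla L^{\bar v}(\cdot,\bar u)$ in $L^2$. As $u_k-\bar u\rightharpoonup0$, the last integral tends to $0$. Therefore
\[
\inf F\ \ge\ \frac12\|\bar v\|_\cV^2+\int_{X_0}L^{\bar v}(x,\bar u)-K=F(\bar v,\bar u),
\]
which proves (i).

\medskip\noindent
\textbf{Boundedness and regularity.} Linearize at a point $(\bar v,\bar u)$ as in (ii). For $\eta\in H$, \eqref{eq:cW} and \eqref{eq:r} give
\[
\|r_i(\bar v,\bar u+\varepsilon\eta)-\omega_i\|_W\le c_W\Lambda|\varepsilon|\int_{X_0}|\eta_0+\eta_i|,
\]
so the last sum in \eqref{eq:key} is $O(\varepsilon^2)$ at $(\bar v,\bar u+\varepsilon\eta)$. Differentiating at $\varepsilon=0$ yields $\int_{X_0}\nabla L^{\bar v}(x,\bar u)\cdot\eta=0$ for every $\eta$, that is,
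\begin{equation}\label{eq:EL}
\nabla L^{\bar v}(x,\bar u(x))=0\quad\text{for almost every }x\in X_0 .
\end{equation}
The $i$-th component of \eqref{eq:EL} implies $\gamma_i\,a_i^{\bar v}|\bar u_i|\le Nc_WM\Lambda$, which proves (ii).

By strong convexity, $\nabla L^{\bar v}(x,\cdot)$ has exactly one zero $U(x)$, so $\bar u=U$ almost everywhere. Under the assumptions of (iii), $\nabla L^{\bar v}$ is $C^{p-1}$ in $(x,y)$ by (P3), and its derivative in $y$ is continuous and invertible. The implicit function theorem (with a continuous parameter when $p=1$) shows that $U$ is $C^{p-1}$.
\end{proof}

\subsection{Atlases in the tangential setting}

We can now prove the main theorem of \cite{CCT}.

\begin{thm}\label{thm:tan}
Let $V,V_0,W\hookrightarrow C_0^2$, let $X_0$ be a shape, let $(X^i,f^i)_{1\le i\le N}$ be fshapes, and let $\gamma_{V_0},\gamma_V>0$. If $\gamma_f/\gamma_W$ and $\gamma_\zeta/\gamma_W$ are large enough, then:
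\begin{itemize}
\item the functional \eqref{eq:J} has a minimizer over $X\in\cX$, $f,\zeta^i\in L^2(X)$ and $v^i\in L^2([0,1],V)$;
\item for every minimizer $(X_*,f_*,(\zeta_*^i),(v_*^i))$, the signals $f_*$ and $\zeta_*^i$ belong to $L^\infty(X_*)$;
\item if in addition $X_0$ is a $C^p$ submanifold and $V,V_0,W\hookrightarrow C_0^p$, they belong to $C^{p-1}(X_*)$.
\end{itemize}
\end{thm}

\begin{proof}
Use the weights \eqref{eq:atan} and assume \eqref{eq:threshold}. Given $v\in\cV$ and $X=\phi^0(X_0)$, the substitution $u=(f,\zeta^1,\dots,\zeta^N)\circ\phi^0$ is a bijection from $L^2(X)^{N+1}$ onto $H$. By the area formula \eqref{eq:area},
\[
F(v,u)=J\big(X,f,(\zeta^i),(v^i)\big)+\frac{\gamma_{V_0}}2\big(\|v^0\|^2-d_\cX(X_0,X)^2\big).
\]
The last term is nonnegative and, for given $X$, can be made arbitrarily small by the choice of $v^0$. So $\inf F=\inf J$, and the minimizer of $F$ given by Proposition~\ref{prop:main}(i) yields a minimizer of $J$.

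Now take any minimizer of $J$, and choose $v^0$ with $\phi^0(X_0)=X_*$ for which the last term is at most $1$. The corresponding pair satisfies $F(\bar v,\bar u)\le F(0,0)+1$, so $\bar v\in B$. Since the last term does not involve $u$, the map $\bar u$ minimizes $F(\bar v,\cdot)$. Apply Proposition~\ref{prop:main}(ii) and (iii), and compose with $(\phi^0)^{-1}$.
\end{proof}

\begin{remark}
Condition \eqref{eq:threshold} makes ``large enough'' explicit. It depends on the data, the spaces, and the ratios $\gamma_V/\gamma_W$ and $\gamma_{V_0}/\gamma_W$. The threshold in \cite{CCT} has the same dependence, through the a priori bound on the vector fields.
\end{remark}

\begin{remark}\label{rem:hyp}
The statement of \cite[Theorem 6]{CCT} does not list assumptions on $V$ and $V_0$. That paper assumes $V_0\hookrightarrow C_0^2$ and introduces $V$ with $V\hookrightarrow C_0^1$ only. However, its proof relies on a continuity result \cite[Corollary 1]{CCT} which requires $V\hookrightarrow C_0^2$, and its regularity argument tacitly uses $C^p$ flows, which is a further requirement when $p\ge3$. We have written these hypotheses out. Appendix~\ref{app:examples} shows that the theorem is false without them.
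\end{remark}

\subsection{Atlases in the metamorphosis setting}\label{sec:met}

\begin{thm}\label{thm:met}
Keep the assumptions of Theorem~\ref{thm:tan} and let $f_0\in L^2(X_0)$. If $\gamma_f/\gamma_W$ and $\gamma_\zeta/\gamma_W$ are large enough, then:
\begin{itemize}
\item the functional \eqref{eq:Jmet} has a minimizer;
\item for every minimizer, $f_*-f_0\circ(\phi_*^0)^{-1}$ and the $\zeta_*^i$ belong to $L^\infty(X_*)$;
\item if in addition $X_0$ is a $C^p$ submanifold, $f_0\in C^{p-1}(X_0)$ and $V,V_0,W\hookrightarrow C_0^p$, then $f_*$ and the $\zeta_*^i$ belong to $C^{p-1}(X_*)$.
\end{itemize}
\end{thm}

\begin{proof}
We eliminate the signal velocities as in \cite[Lemma 3]{CCT}. For a weight $(j_t)$ bounded above and away from $0$, let $[j_t]\doteq(\int_0^1j_t^{-1}dt)^{-1}$ be its harmonic mean. If $\int_0^1h_t\,dt=\zeta$, the Cauchy--Schwarz inequality gives $\int_0^1h_t^2j_t\,dt\ge[j_t]\,\zeta^2$, with equality for $h_t=[j_t]\,\zeta/j_t$.

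Apply this at each point, and then use \eqref{eq:area}. For given $v$ and given $u=(\int_0^1h^0_t\,dt,\ \zeta^1\circ\phi^0,\dots,\zeta^N\circ\phi^0)$, the minimum of $J^{met}$ over the $h^i$ is attained and equals $F(v,u)$, with weights
\[
a_0^v(x)=\big[j(\phi_t^{v^0},\hat x)\big],\qquad a_i^v(x)=j(\phi^0,\hat x)\,\big[j(\phi_t^{v^i},\phi^0.\hat x)\big]\quad(1\le i\le N).
\]
These satisfy (P1) and (P2) by Lemma~\ref{lem:flow} and dominated convergence in $t$. They satisfy (P3) by differentiation under the integral sign. Every minimizer of $F$ thus lifts to a minimizer of $J^{met}$. Conversely, every minimizer of $J^{met}$ gives a minimizer $(\bar v,\bar u)$ of $F$, and then $\bar v\in B$. Proposition~\ref{prop:main} yields the three assertions.
\end{proof}

\section{Conclusion}

The strong penalties required in \cite{CCT} do more than force an optimal measure onto a graph. They make the atlas functional weakly lower semicontinuous on $B\times H$, so the direct method applies to the signals themselves, and jointly with the deformations. The proof uses the deformation model only through (P1)--(P3), which is why a single proposition covers both settings.

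\appendix

\section{Continuity of flows: proof of Lemma~\ref{lem:flow}}\label{app:flow}

The pair $q_t=(\phi_t^v(x),d_x\phi_t^v)$ solves $\dot q_t=\xi_{q_t}v_t$, where $\xi_{(y,A)}w\doteq(w(y),d_yw\,A)$ is linear in $w\in V$. Choose $c_V$ with $|dw|_\infty\le c_V|w|_V$. Gronwall's lemma bounds the operator norms of $d_x\phi_t^v$ and of its inverse by $e^{c_V\|v\|}$. This gives the first claim, with $c=d\,c_V$.

Let $v_k\rightharpoonup v$ and $x_k\to x$, and let $q^k$ be the corresponding solutions. Since $(v_k)$ is bounded, so are their matrix components. Where $A$ is bounded, $q\mapsto\xi_q$ is bounded and Lipschitz in operator norm, because $V\hookrightarrow C_0^2$. Hence
\[
|q_t^k-q_t|\le\varepsilon_k(t)+C\int_0^t|v_{k,\tau}|_V\,|q_\tau^k-q_\tau|\,d\tau,\qquad
\varepsilon_k(t)\doteq|x_k-x|+\Big|\int_0^t\xi_{q_\tau}(v_{k,\tau}-v_\tau)\,d\tau\Big| .
\]
The $\varepsilon_k$ are uniformly bounded, and tend to $0$ pointwise by weak convergence. Squaring, and applying the Cauchy--Schwarz and Gronwall inequalities, we get $|q_t^k-q_t|^2\le2\varepsilon_k(t)^2+C'\int_0^1\varepsilon_k^2\to0$. The second claim follows, since $\phi_t^v.(x,T)$ and $j(\phi_t^v,(x,T))$ are continuous functions of $(q_t,T)$. \qed

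\section{Necessity of the smoothness assumptions on the vector fields}\label{app:examples}

In both examples $E=\R^2$, $d=N=1$, $\gamma_W=1$, $X_0=[0,1]\times\{0\}$, $X^1=[0,2]\times\{0\}$ and $f^1=0$. Fix a smooth compactly supported $\chi:\R^2\to[0,1]$ equal to $1$ on $[-3,3]^2$. The space $W$ is spanned by the unit vector $\omega=\chi(x,y)\,\kappa(T)\,g(s)$, where $\kappa$ is smooth and equals $1$ at the horizontal line, $g\in C_c^\infty(\R)$ and $g(0)=1$. If $\mu$ represents the deformed template, the data term in $J$ is then $\rho^2/2$, with $\rho\doteq2-\mu(\omega)$.

\subsection{Existence can fail when $V$ embeds only in $C_0^1$}

Take $\kappa=1$, $0\le g\le1$, $V_0=\{0\}$, $\gamma_V=3/5$, and any $\gamma_f,\gamma_\zeta\ge0$. Let $\beta:\R\to[0,1]$ be smooth, supported in $(3/4,3/2)$ and equal to $1$ near $1$. The functions $\beta_k(y)=\beta(2^ky)$, $k\ge2$, have disjoint supports. Choose smooth sawtooth functions $s_k$ with
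\[
|s_k'|\le1-\frac1k,\qquad\int_0^1|s_k'|\to1,\qquad|s_k|_\infty|\beta_k'|_\infty<\frac1{2k}.
\]
In particular $|s_k|_\infty\le2^{-k}/k$. Let $V$ consist of the vertical fields $\chi\cdot\big(0,\ \alpha_0+\sum_{k\ge2}\alpha_ks_k(x)\beta_k(y)\big)$, normed by $|\alpha|_{\ell^2}$. The functions $s_k\beta_k$ have disjoint supports and are bounded in $C^1$, so $V\hookrightarrow C_0^1$.

Suppose $0<\|v\|\le3/2$. The moving curve stays in $[-3,3]^2$ and is a graph over $[0,1]$, whose slope $\sigma$ satisfies $\dot\sigma=\sum_{k\ge2}\alpha_k(s_k'\beta_k+s_k\beta_k'\sigma)$. At most one term is nonzero. So, as long as $|\sigma|\le2$, we have $|\dot\sigma|\le|v_t|_V$, with strict inequality when $v_t\ne0$. It follows that $|\sigma|$ never reaches $2$, and that $|\sigma|<\|v\|$ at time $1$. The final length is thus less than $R\doteq\sqrt{1+\|v\|^2}<2$, and
\[
J>\frac3{10}(R^2-1)+\frac12(2-R)^2=\frac45\Big(R-\frac54\Big)^2+\frac9{20}.
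\]
If $v=0$ then $J\ge1/2$, and if $\|v\|>3/2$ then $J>27/40$. Hence $J>9/20$ everywhere.

Now take $f=\zeta^1=0$. Use only $\alpha_0=1$ up to time $2^{-k}$, and only $\alpha_k=3/4$ afterwards. For large $k$, the curve is lifted into the strip where $\beta_k=1$ and remains there, so its final slope is $\frac34(1-2^{-k})s_k'$. Its length tends to $5/4$ and $\|v\|\to3/4$, so $J\to9/20$. The infimum is not attained.

\subsection{Regularity can fail when $V$ or $V_0$ embeds only in $C_0^2$}

We take $p=3$. Let $e(x)=(x-\frac12)_+^{5/2}$, so that $0\le e<1/5$ and $0\le e'<1$ on $[0,1]$. Let one of $V,V_0$ be spanned by the $C^2$ field $(0,\chi e)$, taken to have norm $1$, and let the other be $\{0\}$. Put $\gamma_V=\gamma_{V_0}=1$ and $\gamma_f=\gamma_\zeta=\gamma$. Choose $\kappa(T)=(1+\sigma)/\sqrt{1+\sigma^2}$ for lines of slope $|\sigma|\le1$, and $0\le g\le3/2$ with $g(s)=1+s$ for $|s|\le1/4$.

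For large $\gamma$, minimizers exist by Theorem~\ref{thm:tan}, and they satisfy $J\le1/2$. The deformed curve is therefore the graph of $\tau e$ for some $|\tau|\le1$, and its least deformation cost is $\tau^2/2$. Writing $f$ and $\zeta=\zeta^1$ as functions of $x\in[0,1]$, we have
\[
J=\frac{\tau^2}2+\frac\gamma2\int_0^1w\,(f^2+\zeta^2)+\frac{\rho^2}2,\qquad
\rho=2-\int_0^1(1+\tau e')\,g(f+\zeta)\in(0,2],
\]
where $w=1$ if $V_0=\{0\}$ and $w=\sqrt{1+\tau^2e'^2}$ if $V=\{0\}$. Stationarity in the signals gives $\gamma wf=\gamma w\zeta=\rho(1+\tau e')g'(f+\zeta)$. For large $\gamma$ this forces $|f+\zeta|\le1/4$, whence
\[
f=\frac{\rho\,(1+\tau e')}{\gamma w}=\frac\rho\gamma\Big(1+\frac52\tau\big(x-\tfrac12\big)_+^{3/2}+O\big(|x-\tfrac12|^3\big)\Big).
\]
If $\tau$ were $0$, then $f$ would be constant and $\partial_\tau J=-\rho\,g(2f)\,e(1)\ne0$, contradicting minimality. So $\tau\neq0$, and $f$ is not $C^2$ in $x$, which is a $C^2$ coordinate on $X_*$. Yet $X_0$ and the elements of $W$ are smooth.

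\end{document}
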